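\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\eop}{\hfill$\Box$\medskip}
\newtheorem{definition}{Definition}
\numberwithin{definition}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}

\begin{document}

\title{No Free Lunch for Bid-Ask Dynamic Pricing:\\
a Proof without Dual Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Abstract}
We give a short proof of Bion-Nadal's fundamental theorem for time consistent convex pricing procedures. The theorem says that the absence of static free lunch, the absence of multiperiod free lunch, the existence of an equivalent measure with zero penalty, and the existence of an equivalent measure whose conditional expectations lie between the bid and the ask prices are all equivalent. We observe that the static and the multiperiod cones are the same set, and that a measure which separates this cone satisfies the conditional bounds automatically. The proof uses no dual representation, conditional penalty or cocycle condition. It needs no continuity of the prices and only a weak form of time consistency. We also obtain the c\`adl\`ag version of the price processes without duality.

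\section*{Introduction}

The link between absence of arbitrage and martingale measures goes back to Harrison and Kreps \cite{HK}. On a general probability space it rests on the separation theorem of Kreps \cite{KR} and Yan \cite{Y}. Jouini and Kallal \cite{JK} extended it to markets with bid-ask spreads and sublinear prices. Bion-Nadal \cite{BN} then treated convex ask prices, which allow for liquidity risk, under an assumption of time consistency. Her main result, Theorem 2.1 of \cite{BN}, is the subject of this paper.

The proof in \cite{BN} has a static part and a dynamic part. The static part is the Kreps--Yan argument: a separation followed by an exhaustion. The dynamic part goes through the theory of dynamic risk measures. It invokes the cocycle identity for the conditional minimal penalties \cite{BN04} and the dual representation of Detlefsen and Scandolo \cite{DS}. The equivalence of the two notions of No Free Lunch is obtained only by combining both parts. One can shorten the dynamic part with the results in Acciaio and Penner \cite{AP}, since only one inequality from each of these two tools is needed. That route, the shortest we know in the literature on convex risk measures, still defines the conditional penalty as an essential supremum, proves that the underlying family is directed, and exchanges the supremum with an expectation.

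In this paper we replace the whole dynamic part by two observations on the cone $\C$ generated by the positions with non positive initial ask price.
\begin{itemize}
\item Half of a self-financing exchange has a non positive ask price. So dynamic trading adds nothing to $\C$, and the two notions of No Free Lunch are the same statement.
\item Buying a position at its ask price at time $\sigma$, only on an event known at that time, gives an element of $\C$. So a measure which separates $\C$ satisfies the conditional bid-ask bounds.
\end{itemize}

Several ingredients are borrowed. Lemma \ref{local} is well known and is attributed to Kupper in \cite{BN04}. The idea of testing on events, in order to pass from an inequality at time zero to a conditional one, is familiar from the work of Coquet, Hu, M\'emin and Peng \cite{CHMP} on strictly monotone dominated nonlinear expectations; see also Cohen \cite[Lemma 16]{C} and Delbaen, Peng and Rosazza Gianin \cite[Section 3]{DPR}. In the static part we avoid exhaustion by separating from weak* compact sets, a known device for which we refer to Delbaen and Schachermayer \cite[Section 5.2]{DSb} and Arai and Fukasawa \cite[Theorem 4.2]{AF}. Our contribution is the identity of the two cones and the reduction of the theorem to this static step. All these arguments are written out below. The only results quoted in the proof of the main theorem are those of Hahn--Banach and Banach--Alaoglu.

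Section \ref{sec:model} describes the model. Section \ref{sec:NFL} proves the theorem, and then the regularity of paths which accompanies it in \cite{BN}.

\section{Time Consistent Pricing Procedures}
\label{sec:model}

\subsection{The model}

The setting is that of \cite{BN}. The filtered probability space $(\Omega,\F_\infty,(\F_t)_{t\geq 0},P)$ satisfies the usual conditions, and $\F_0$ is trivial up to null sets. Stopping times take values in $[0,\infty]$. We write $L^\infty$ for $L^\infty(\Omega,\F_\infty,P)$ and $E$ for the expectation under $P$. Relations between random variables hold almost surely.

\begin{definition}
A dynamic pricing procedure is a family of maps
$\Pi_{\sigma,\tau}:L^\infty(\F_\tau)\to L^\infty(\F_\sigma)$, indexed by stopping times $\sigma\leq\tau$, such that for all $X,Y\in L^\infty(\F_\tau)$:
\begin{enumerate}
\item (monotonicity) $X\leq Y$ implies $\Pi_{\sigma,\tau}(X)\leq\Pi_{\sigma,\tau}(Y)$;
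\item (translation invariance) $\Pi_{\sigma,\tau}(X+Z)=\Pi_{\sigma,\tau}(X)+Z$ for $Z\in L^\infty(\F_\sigma)$;
\item (convexity) $\Pi_{\sigma,\tau}(\lambda X+(1-\lambda)Y)\leq\lambda\Pi_{\sigma,\tau}(X)+(1-\lambda)\Pi_{\sigma,\tau}(Y)$ for $\lambda\in[0,1]$;
\item (normalization) $\Pi_{\sigma,\tau}(0)=0$.
\end{enumerate}
\end{definition}

\begin{definition}
A TCPP is a dynamic pricing procedure with two further properties:
\begin{enumerate}
\item (time consistency) $\Pi_{\nu,\sigma}\circ\Pi_{\sigma,\tau}=\Pi_{\nu,\tau}$ for $\nu\leq\sigma\leq\tau$;
\item (continuity from below) $\Pi_{\sigma,\tau}(X_n)\uparrow\Pi_{\sigma,\tau}(X)$ whenever $X_n,X\in L^\infty(\F_\tau)$ and $X_n\uparrow X$.
\end{enumerate}
\end{definition}

We abbreviate $\Pi_{\sigma,\infty}$ to $\Pi_\sigma$. At time $\sigma$, the ask price of $X$ is $\Pi_\sigma(X)$ and its bid price is $-\Pi_\sigma(-X)$. The minimal penalty of a probability measure $R\ll P$ is
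$$\alpha^m_{0,\infty}(R)=\sup_{X\in L^\infty}\big(E_R(X)-\Pi_0(X)\big).$$
The choice $X=0$ contributes $0$ to this supremum. Thus $\alpha^m_{0,\infty}(R)=0$ means exactly that $E_R\leq\Pi_0$ on $L^\infty$.

\subsection{Two consequences of the axioms}

If $\Pi_\sigma(X)\leq0$, time consistency gives $\Pi_0(X)=\Pi_{0,\sigma}(\Pi_\sigma(X))\leq\Pi_{0,\sigma}(0)=0$. So every TCPP satisfies, for all $\sigma$ and all $X\in L^\infty$,
\begin{equation}
\Pi_\sigma(X)\leq 0\quad\Longrightarrow\quad\Pi_0(X)\leq 0.
\tag{W}\label{W}
\end{equation}
This is a form of weak acceptance consistency (see \cite{AP}). The second consequence holds for any dynamic pricing procedure.

\begin{lemma}\label{local}
For $X\in L^\infty$ and $A\in\F_\sigma$, we have $\Pi_\sigma(1_AX)=1_A\Pi_\sigma(X)$.
\end{lemma}
{\bf Proof}: With $c=\|X\|_\infty$,
$$X-c1_{A^c}\leq 1_AX\leq X+c1_{A^c}\qquad\mbox{and}\qquad -c1_A\leq 1_AX\leq c1_A.$$
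Apply $\Pi_\sigma$, using monotonicity, translation invariance and normalization. The first chain gives $\Pi_\sigma(1_AX)=\Pi_\sigma(X)$ on $A$. The second gives $\Pi_\sigma(1_AX)=0$ on $A^c$.\eop

\section{No Free Lunch and the Fundamental Theorem}
\label{sec:NFL}

We recall the two notions of No Free Lunch of \cite{BN}. A bar denotes closure for the weak* topology $\sigma(L^\infty,L^1)$.

\begin{definition}
Let $\C=\{\lambda X:\lambda\geq0,\ X\in L^\infty,\ \Pi_0(X)\leq0\}$. There is No Static Free Lunch if $\overline{\C}\cap L^\infty_+=\{0\}$.
\end{definition}

\begin{definition}
Let $\K$ be the set of all non negative multiples of the positions $X_0+\sum_{i=1}^n(Z_i-Y_i)$, where $X_0,Y_i,Z_i\in L^\infty$ satisfy
$$\Pi_0(X_0)\leq0\qquad\mbox{and}\qquad\Pi_{\tau_i}(Z_i)\leq-\Pi_{\tau_i}(-Y_i)\quad(1\leq i\leq n)$$
for some finite stopping times $\tau_1\leq\dots\leq\tau_n$. There is No Multiperiod Free Lunch if $\overline{\K}\cap L^\infty_+=\{0\}$.
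\end{definition}

The set $\{\Pi_0\leq0\}$ is convex and contains $-L^\infty_+$. Hence $\C$ is a convex cone containing $-L^\infty_+$; in particular it is stable under addition.

We use two standard facts \cite[Theorems 3.15 and 3.4]{Ru}. A bounded weak* closed subset of $L^\infty$ is weak* compact (Banach--Alaoglu). If $D$ and $B$ are disjoint non empty convex subsets of $L^\infty$, with $D$ weak* closed and $B$ weak* compact, then some $g\in L^1$ satisfies $\sup_{X\in D}E(gX)<\inf_{Y\in B}E(gY)$ (Hahn--Banach).

\begin{theorem}\label{main}
Let $(\Pi_{\sigma,\tau})$ be a TCPP or, more generally, any dynamic pricing procedure satisfying \eqref{W}. Then $\K=\C$, and the following conditions are equivalent:
\begin{itemize}
\item[i)] No Multiperiod Free Lunch.
\item[ii)] No Static Free Lunch.
\item[iii)] Some probability measure $R\sim P$ satisfies $\alpha^m_{0,\infty}(R)=0$.
\item[iv)] Some probability measure $R\sim P$ satisfies, for all stopping times $\sigma$ and all $X\in L^\infty$,
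\begin{equation}
-\Pi_\sigma(-X)\leq E_R(X|\F_\sigma)\leq\Pi_\sigma(X).
\label{bounds}
\end{equation}
\end{itemize}
The measures $R$ in iii) and in iv) are the same.
\end{theorem}
{\bf Proof}:

\noindent-- {\it $\K=\C$, so that i) is equivalent to ii).} If $\Pi_\tau(Z)\leq-\Pi_\tau(-Y)$, then by convexity
$$\Pi_\tau\Big(\frac{Z-Y}{2}\Big)\leq\frac{\Pi_\tau(Z)+\Pi_\tau(-Y)}{2}\leq0,$$
and \eqref{W} gives $Z-Y\in\C$. As $\C$ is a convex cone, $\K\subset\C$. The choice $Y_i=Z_i=0$ shows that $\C\subset\K$.

\medskip
\noindent-- {\it ii) implies iii).} For $n\geq1$, the set
$$B_n=\{Y\in L^\infty:\ 0\leq Y\leq1,\ E(Y)\geq 1/n\}$$
is convex, weak* compact and disjoint from $\overline{\C}$. Separate it from $\overline{\C}$ by $g_n\in L^1$. A linear form bounded above on a cone has supremum $0$ there, so
$$E(g_nX)\leq0<E(g_nY)\qquad\mbox{for all }X\in\C,\ Y\in B_n.$$
Taking $X=-1_{\{g_n<0\}}$ shows that $g_n\geq0$. Taking $Y=1$ allows us to normalize $E(g_n)=1$. The strict inequality excludes $1_{\{g_n=0\}}$ from $B_n$, which means that $P(g_n=0)<1/n$. Therefore $\sum_{n\geq1}2^{-n}g_n$ is the density of a probability measure $R\sim P$, and $E_R\leq0$ on $\C$. For every $X\in L^\infty$ we have $X-\Pi_0(X)\in\C$, hence $E_R(X)\leq\Pi_0(X)$.

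\medskip
\noindent-- {\it iii) implies iv), with the same $R$.} Let $A\in\F_\sigma$ and $Y=1_A(X-\Pi_\sigma(X))$. By Lemma \ref{local} and translation invariance, $\Pi_\sigma(Y)=0$. By iii) and \eqref{W},
$$E_R\big(1_A(X-\Pi_\sigma(X))\big)\leq\Pi_0(Y)\leq0.$$
As $A\in\F_\sigma$ is arbitrary, $E_R(X|\F_\sigma)\leq\Pi_\sigma(X)$. Replacing $X$ by $-X$ gives the lower bound.

\medskip
\noindent-- {\it iv) implies ii).} For $\sigma=0$, \eqref{bounds} gives $E_R\leq\Pi_0$, which is iii) for the same $R$. So $E_R\leq0$ on $\C$, and on $\overline{\C}$ by weak* continuity. Since $R\sim P$, every non negative element of $\overline{\C}$ is zero.\eop

This completes the proof of the main theorem. Its only non elementary step is the separation. The next remark shows that some step of this strength is unavoidable.

\begin{remark}\rm
Already for TCPP, the theorem contains the Kreps--Yan theorem in $L^\infty$. Let $D$ be a weak* closed convex cone with $-L^\infty_+\subset D$ and $D\cap L^\infty_+=\{0\}$. Put $p(X)=\min\{m\in\mathbb R:X-m\in D\}$. This functional is finite, monotone, sublinear and translation invariant, and $\{p\leq0\}=D$. It is continuous from below because $D$ is weak* closed.

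Let $\F_t$ be trivial for $t<1$ and equal to $\F_\infty$ for $t\geq1$. Any stopping time $\sigma$ is then either a.s.\ a constant less than $1$, or a.s.\ at least $1$. Let $\Pi_{\sigma,\tau}$ be the restriction of $p$ in the first case and the identity in the second. This is a TCPP with $\C=D$, and iii) provides $R\sim P$ with $E_R\leq0$ on $D$.
\end{remark}

In \cite[Proposition 2.3]{BN} the theorem is complemented by the regularity of the price paths. That result is quoted from \cite{BN04}, where it is proved, following Delbaen \cite{D}, by means of the dual representation and the cocycle identity. We keep the general scheme, which is to regularize a supermartingale, but obtain the right continuity directly from the axioms.

We use two classical theorems \cite[Chapter II, \S2]{RY}. A bounded supermartingale indexed by the negative integers converges a.s.\ at $-\infty$. Under the usual conditions, a supermartingale whose expectation is right continuous in time has a c\`adl\`ag modification.

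\begin{proposition}
Let $(\Pi_{\sigma,\tau})$ be a TCPP, let $R\sim P$ have zero minimal penalty, and let $X\in L^\infty$. There is a c\`adl\`ag $R$-supermartingale $U$ such that $U_\sigma=\Pi_\sigma(X)$ for every finite stopping time $\sigma$. Likewise, the bid prices of $X$ are given by a c\`adl\`ag $R$-submartingale.
\end{proposition}
{\bf Proof}: Let $\sigma\leq\tau$. As $\Pi_\tau$ is the identity on $L^\infty(\F_\tau)$, time consistency shows that $\Pi_{\sigma,\tau}$ is the restriction of $\Pi_\sigma$, and hence that $\Pi_\sigma\circ\Pi_\tau=\Pi_\sigma$. Put $V_\sigma=\Pi_\sigma(X)$. Then $|V_\sigma|\leq\|X\|_\infty$, and \eqref{bounds} gives
\begin{equation}
E_R(V_\tau|\F_\sigma)\leq\Pi_\sigma(V_\tau)=V_\sigma.
\label{super}
\end{equation}

\noindent-- {\it First step: if $\sigma_n\downarrow\sigma$ are finite stopping times, then $V_{\sigma_n}\to V_\sigma$ a.s.} By \eqref{super} and backward convergence, $V_{\sigma_n}$ has an a.s.\ limit $W$. It is measurable for $\bigcap_n\F_{\sigma_n}=\F_\sigma$, so \eqref{super} and dominated convergence give $W\leq V_\sigma$. For the converse, let $W_n=\sup_{k\geq n}V_{\sigma_k}$. Then
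$$\Pi_\sigma(X-W_n)\leq\Pi_\sigma(X-V_{\sigma_n})=\Pi_\sigma\big(\Pi_{\sigma_n}(X-V_{\sigma_n})\big)=0.$$
Since $X-W_n\uparrow X-W$, continuity from below gives $V_\sigma-W=\Pi_\sigma(X-W)\leq0$.

In particular $t\mapsto E_R(V_t)$ is right continuous, and the supermartingale $(V_t)$ has a c\`adl\`ag modification $U$.

\medskip
\noindent-- {\it Second step: $U_\sigma=V_\sigma$.} Fix $t\geq0$ and let $A=\{\sigma=t\}$. For $\tau=\sigma$ and for $\tau=t$, we have $A\in\F_\tau$, and $1_AV_\tau$ is $\F_{\sigma\wedge t}$-measurable. In both cases Lemma \ref{local} gives
$$\Pi_{\sigma\wedge t}(1_AX)=\Pi_{\sigma\wedge t}(1_AV_\tau)=1_AV_\tau.$$
Thus $V_\sigma=V_t=U_t$ on $A$. This proves the claim when $\sigma$ takes countably many values. In general, apply it to $\sigma_n=2^{-n}\lceil2^n\sigma\rceil\downarrow\sigma$, and pass to the limit using the first step and the right continuity of $U$.

The statement on bid prices follows on replacing $X$ by $-X$.\eop

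\section{Conclusion}

The fundamental theorem for convex bid-ask pricing reduces to the separation of a single cone. Convexity puts every self-financing exchange in the static cone $\C$, and locality puts every position $1_A(X-\Pi_\sigma(X))$ in it. The first fact identifies the two notions of No Free Lunch. The second turns a separating measure into a martingale between the bid and the ask. Both use time consistency only through \eqref{W}. Full time consistency and continuity from below are used only for the supermartingale property and the regularity of the paths.

\end{document}
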